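\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\K}{{\bf K}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\GaL}{{\rm \Gamma L}}
\newcommand{\AGaL}{{\rm A\Gamma L}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$3$-CSH locally $m\K_n$ graphs and covers]
{Finite $3$-connected-set-homogeneous locally $m\K_n$ graphs and covers with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
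\subjclass[2020]{05C25, 05E18, 20B25}

\begin{abstract}
A graph is $3$-connected-set-homogeneous ($3$-CSH) if isomorphic connected induced subgraphs of order at most $3$ are equivalent under its automorphism group. It is $3$-connected-homogeneous ($3$-CH) if all isomorphisms between such subgraphs extend to automorphisms. Zhou asked for the finite $3$-CSH graphs of girth $3$ that are not $3$-CH, and classified the locally $2\K_n$ ones in terms of their local actions. We extend this classification to locally $m\K_n$ graphs for all $m$, which solves the problem for all locally disconnected graphs. New local actions appear, coming from $\SL(2,q)$ and from Galois rings of characteristic $4$. We also determine exactly the pairs $(m,n)$ for which such a graph exists. For this we prove that every group of automorphisms of a finite $3$-edge-connected graph lifts to the full automorphism group of a finite regular cover, confirming a conjecture of Poto\v{c}nik and Spiga for these graphs. Finally, we show that a locally connected $3$-CSH graph is $3$-CH provided that some automorphism rotates a triangle.
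\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve, for all locally disconnected graphs, a problem of Zhou~\cite{Zhou21} on $3$-connected-set-homogeneous graphs. Along the way we prove a conjecture of Poto\v{c}nik and Spiga~\cite{PS} on lifting automorphisms for all $3$-edge-connected graphs. We start with some notation and with the history of the problem.

Graphs are simple and, apart from one tree in Section~\ref{sec:examples}, finite. If $u$ is a vertex of a graph $\G$, then $\G(u)$ is its neighborhood and $[\G(u)]$ is the subgraph induced on $\G(u)$. We call $\G$ {\em locally connected} if every $[\G(u)]$ is connected, and {\em locally $m\K_n$} if every $[\G(u)]$ is a disjoint union of $m$ complete graphs of order $n$. The complement of $m\K_n$ is written $\K_{m[n]}$. If a group $G$ acts on a set containing $B$, then $G_B$ and $G_{(B)}$ are the setwise and pointwise stabilizers of $B$, and $G_B^B$ is the group induced on $B$. A permutation group is {\em $t$-homogeneous} if it is transitive on $t$-subsets. We write $C_n$ for a cyclic group of order $n$, and ${\rm M}_{16}$ for $\la a,b\mid a^8=b^2=1,\ bab=a^5\ra$.

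A graph $\G$ is {\em $s$-connected-set-homogeneous} ({\em $s$-CSH}) if each isomorphism class of connected induced subgraphs of order at most $s$ is a single $\Aut(\G)$-orbit. It is {\em $s$-connected-homogeneous} ({\em $s$-CH}) if each isomorphism between two such subgraphs is the restriction of an automorphism. The $s$-CH graphs with $s\geq3$ were studied in \cite{DFPZ,LZ}. If the word ``connected'' is dropped from both definitions, then the two notions coincide, as Li, Yin and Zhou~\cite{LYZ} recently showed. As they stand, they differ. For $s=2$ the graphs that separate them are the half-arc-transitive graphs, and for $s=3$ Zhou raised the following problem.

\begin{prob}[{\cite[Problem~B]{Zhou21}}]\label{prob}
Describe the $3$-CSH graphs of girth $3$ that are not $3$-CH.
\end{prob}

Such a graph is either locally connected or locally $m\K_n$ with $m,n\geq2$ (Lemma~\ref{lem:zhou}). The case $m=2$ was settled by Zhou~\cite[Theorem~1.5]{Zhou22}, who showed that the graphs are the line graphs of $2$-arc-transitive graphs with one of seven kinds of local structure. As far as we know, no value $m\geq 3$ has been treated. Our first theorem covers all $m$.

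Let $\G$ be a connected locally $m\K_n$ graph with $m,n\geq2$. We call its maximal cliques {\em lines}, and the components of $[\G(u)]$ {\em parts}. For an arc-transitive group $G\leq\Aut(\G)$, a vertex $u$ and a line $\ell$, the {\em local groups} of $G$ are
\[
L=G_u^{\G(u)},\qquad T=\text{the group induced by $L$ on the set of parts},\qquad R=G_\ell^\ell .
\]
They have degrees $mn$, $m$ and $n+1$. If the stabilizer of a part induces a regular $C_4$ on it, as happens when $R=\AGL(1,5)$, then the part has a unique invariant partition into two pairs. We call these pairs {\em half-parts}. Two families of groups will occur as $L$.

\begin{itemize}
\item Let $q\equiv3\pmod4$ be a prime power and let $\eta\in\Aut(\GF(q))$. Then $\cS(q,\eta)$ is the group $\SL(2,q)\rtimes\la\eta\ra$ acting on the $2(q+1)$ classes $[x]$ of nonzero vectors of $\GF(q)^2$ modulo multiplication by nonzero squares. Its parts are the pairs $\{[x],[-x]\}$.
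\item Let $k\geq 1$ and let $\RR$ be the Galois ring of characteristic $4$ and order $4^k$. Let $X$ be a subgroup of index $2$ in $\RR^\times$ with $-1\notin X$, and let $\eta$ be an automorphism of $\RR$ of odd order with $X^\eta=X$. Then $\cA(k,X,\eta)$ is the group of permutations $x\mapsto ax^\tau+b$ of $\RR$, where $a\in X$, $b\in\RR$ and $\tau\in\la\eta\ra$. Its parts are the cosets of $2\RR$. For $k=1$ this group is $C_4$.
\end{itemize}
An equality between such groups means a permutation isomorphism that matches the parts.

\begin{theorem}\label{th:main}
Let $m,n\geq2$ and let $\G$ be a connected locally $m\K_n$ graph. Then $\G$ is $3$-CSH but not $3$-CH if and only if $G=\Aut(\G)$ is arc-transitive and its local groups satisfy one of the following, where $q\equiv3\pmod 4$ is a prime power.
\begin{enumerate}
\item[{\rm(1)}] $T$ is $2$-homogeneous, $R$ is $3$-homogeneous, $L_B\cap L_{B'}$ is transitive on $B\times B'$ for distinct parts $B,B'$, and at least one of the following holds:
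\begin{enumerate}
\item[{\rm(a)}] $m\equiv3\pmod4$ is a prime power and $T$ is a subgroup of $\AGaL(1,m)$ of odd order;
\item[{\rm(b)}] $(n,R)$ is $(4,\AGL(1,5))$, $(7,\AGL(1,8))$, $(7,\AGaL(1,8))$, $(31,\AGaL(1,32))$, or $(q,\PSL(2,q)\rtimes\la\eta\ra)$ with $\eta$ a field automorphism.
\end{enumerate}
\item[{\rm(2)}] $n=2$, $m=q+1$ and $L=\cS(q,\eta)$.
\item[{\rm(3)}] $n=4$, $R=\AGL(1,5)$, and either $m=2$ and $L\cong{\rm M}_{16}$, or $m=q+1$ and $L$ induces $\cS(q,\eta)$ on the half-parts.
\item[{\rm(4)}] $m=n=2^k$ and $G_u\cong L=\cA(k,X,\eta)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark on Theorem~\ref{th:main}.} (1) For $m=2$, case (1) corresponds to parts (1)--(5) of \cite[Theorem~1.5]{Zhou22}, case (3) to part (6), and case (4) to part (7).

(2) In cases (2)--(4) the group $L$ preserves an orientation of $\K_{m[n]}$. The orientations in (2) and (4) are of known kinds. Those in (2) come from switching classes of tournaments \cite{BC}, and nonsymmetric association schemes on Galois rings go back to \cite{LM,IMY}; see also \cite{JJKS}. The content of the theorem is that nothing else occurs.\medskip

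Our second theorem shows that no case of Theorem~\ref{th:main} is empty.

\begin{theorem}\label{th:spectrum}
Let $m,n\geq2$. There is a locally $m\K_n$ graph which is $3$-CSH but not $3$-CH if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $n=4$, or $n$ is a prime power congruent to $3$ modulo $4$;
\item[{\rm(ii)}] $m$ is a prime power congruent to $3$ modulo $4$;
\item[{\rm(iii)}] $n=2$, and $m-1$ is a prime power congruent to $3$ modulo $4$;
\item[{\rm(iv)}] $m=n$ is a power of $2$.
\end{enumerate}
Moreover, each pair $(T,R)$ in Theorem~{\rm\ref{th:main}(1)}, and each group $L$ in Theorem~{\rm\ref{th:main}(2)--(4)}, arises from the full automorphism groups of infinitely many such connected graphs.
\end{theorem}

The difficulty in Theorem~\ref{th:spectrum} is to prevent extra automorphisms, which could make the graph $3$-CH. The next result does this.

\begin{theorem}\label{th:cover}
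Let $\Sigma$ be a $3$-edge-connected graph and let $G\leq\Aut(\Sigma)$. Then $\Sigma$ has infinitely many finite connected regular covers $\widetilde\Sigma$ such that $G$ lifts and $\Aut(\widetilde\Sigma)$ is the lift of $G$.
\end{theorem}

Poto\v{c}nik and Spiga~\cite{PS} conjectured that such a cover exists whenever $\Aut(\Sigma)$ is faithful on the integral cycle space of $\Sigma$. They found a cover along which $G$ is the largest group that lifts. They also proved the conjecture for certain arc-transitive groups $G$, including the $2$-arc-transitive ones. Theorem~\ref{th:cover} has no hypothesis on $G$, and applies in particular to all connected vertex-transitive graphs of valency at least $3$.

Our last theorem concerns the other half of Problem~\ref{prob}. An automorphism {\em rotates} a triangle if it induces a $3$-cycle on its vertices.

\begin{theorem}\label{th:connected}
Let $\G$ be a connected, locally connected $3$-CSH graph of girth $3$. If some automorphism of $\G$ rotates a triangle, then $\G$ is $3$-CH. This applies whenever the number of triangles on an edge is not divisible by $3$.
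\end{theorem}

\noindent{\bf Remark on Theorem~\ref{th:connected}.} We have not been able to remove the hypothesis on rotations. Thus Problem~\ref{prob} remains open for locally connected graphs in which no triangle is rotated; we know of no example there. Theorem~\ref{th:connected} relies on the preprint \cite{LYZ}, whereas Theorems~\ref{th:main}--\ref{th:cover} do not.

\section{Preliminaries}

The first lemma is proved in \cite{Zhou21}; see also \cite[Lemma~2.2]{Zhou22}.

\begin{lem}\label{lem:zhou}
A connected non-complete $3$-CSH graph of girth $3$ is arc-transitive. It is either locally connected or locally $m\K_n$ with $m,n\geq2$.
\end{lem}

The next lemma is Kantor's theorem \cite{Kantor}, with the groups of degree at most $5$ added by inspection.

\begin{lem}\label{lem:kantor}
A transitive $2$-homogeneous group $T$ of degree $m\geq 2$ fails to be $2$-transitive if and only if it is as in Theorem~{\rm\ref{th:main}(1)(a)}. A $2$-transitive $3$-homogeneous group $R$ of degree $n+1\geq3$ fails to be $3$-transitive if and only if it is as in Theorem~{\rm\ref{th:main}(1)(b)}.
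\end{lem}

The following facts are read off from the list of finite $2$-transitive groups \cite[Tables~7.3 and 7.4]{Cameron}, and so depend on the classification of finite simple groups.

\begin{lem}\label{lem:lists}
{\rm(1)} Let $R$ be $3$-transitive of odd degree $n+1\geq5$. Then either $n=2^k$ and $\PSL(2,n)\leq R\leq\PGaL(2,n)$, or $R$ is ${\rm M}_{11}$, ${\rm M}_{23}$, or an alternating or symmetric group with $n\geq6$. In the latter cases, every nontrivial normal subgroup of a point stabilizer is $2$-transitive on the other $n$ points.

{\rm(2)} Let $T$ be $2$-transitive of even degree $m$. Then one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $T$ is affine and $m$ is a power of $2$;
\item[{\rm(b)}] $T$ has socle $\PSL(2,q)$ and $m=q+1$, with $q\geq5$ odd;
\item[{\rm(c)}] $T$ has socle $\PSU(3,q)$ or ${}^2G_2(q)'$ and $m=q^3+1$, with $q$ odd;
\item[{\rm(d)}] a point stabilizer has a nontrivial perfect subgroup which is transitive on the other $m-1$ points.
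\end{enumerate}
In {\rm(c)} and {\rm(d)} the point stabilizers have even order.
\end{lem}

We need some standard facts on Galois rings (see \cite{McDonald}). The Galois ring $\RR$ of characteristic $4$ and order $4^k$ is the unique commutative ring with additive group $C_4^k$ such that $\RR/2\RR$ is a field. Reduction modulo $2$ identifies $\Aut(\RR)$ with $\Aut(\GF(2^k))$. We have $\RR^\times=D\times(1+2\RR)$ with $D\cong C_{2^k-1}$. The map $a\mapsto1+2a$ induces an $\Aut(\RR)$-equivariant isomorphism from the additive group of $\GF(2^k)$ onto $1+2\RR$, and it sends $1$ to $-1$.

Let $\G$ be connected and locally $m\K_n$ with $m,n\geq2$. Each line has $n+1$ vertices, each vertex is on $m$ lines, and each edge or triangle lies in exactly one line. Hence the vertex-line {\em incidence graph} has valencies $m$ and $n+1$ and girth at least $8$. Conversely, every connected bipartite graph with these properties is the incidence graph of a locally $m\K_n$ graph $\G$, and $\Aut(\G)$ is its group of automorphisms fixing both biparts (compare \cite{DJLP}). If $G\leq\Aut(\G)$ is arc-transitive, then $L$ is transitive, $R$ is $2$-transitive, and $L_B^B=R_u^B$ for the part $B=\ell-\{u\}$, where $u\in\ell$. We regard $L$ as a group of automorphisms of the complement $\K_{m[n]}$ of $[\G(u)]$.

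\begin{lem}\label{lem:criterion}
Let $\G$ be connected, arc-transitive and locally $m\K_n$ with $m,n\geq 2$, and let $L$ and $R$ be the local groups of $\Aut(\G)$. Then $\G$ is $3$-CSH if and only if $R$ is $3$-homogeneous and $L$ is edge-transitive on $\K_{m[n]}$. It is $3$-CH if and only if $R$ is $3$-transitive and $L$ is arc-transitive on $\K_{m[n]}$.
\end{lem}

\begin{proof}
A connected induced subgraph of order $3$ is a triangle or a path. The triangles are the $3$-subsets of lines, and the induced paths with middle vertex $u$ correspond to the edges of $\K_{m[n]}$. Since $\Aut(\G)$ is transitive on vertices, arcs and lines, both statements follow.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $L$ be a vertex-transitive group of automorphisms of $\K_{m[n]}$, where $m,n\geq2$. Throughout this section $T$ is the group induced on the parts, $K$ is the kernel of $L\to T$, and $B,B'$ are distinct parts. Put $L_{BB'}=L_B\cap L_{B'}$.

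If $L_{BB'}$ is transitive on $B\times B'$ for all $B,B'$, then clearly $L$ is edge-transitive exactly when $T$ is $2$-homogeneous, and arc-transitive exactly when $T$ is $2$-transitive. We call $L$ {\em twisted} if it is edge-transitive and $L_{BB'}$ is intransitive on $B\times B'$. Our task is to find the twisted local groups.

\begin{lem}\label{lem:twisted}
Let $L$ be twisted. Then $T$ is $2$-transitive, and $L$ preserves an orientation of $\K_{m[n]}$. The group $L_{BB'}$ is transitive on $B$ and has two orbits of equal length on $B\times B'$. Each vertex of $B$ has $n/2$ out-neighbors in $B'$, so $n$ is even. All involutions of $L$ lie in $K$, and $K\neq1$.
\end{lem}

\begin{proof}
The stabilizer of $\{B,B'\}$ is transitive on the edges between $B$ and $B'$, while $L_{BB'}$ is not. So some element $g$ interchanges $B$ and $B'$, and $T$ is $2$-transitive. As $L$ is not arc-transitive, an orbit on arcs is an invariant orientation. The orbits of $L_{BB'}$ on $B\times B'$ consist of the edges directed from $B$ to $B'$ and of those directed from $B'$ to $B$, and $g$ interchanges them.

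The vertices of $B$ with an out-neighbor in $B'$ form an $L_{BB'}$-orbit, and so do those with an in-neighbor in $B'$. These two orbits cover $B$. If they were disjoint, then no vertex of $B$ would have both kinds of neighbor in $B'$, while every vertex of $B'$ would have both kinds in $B$. This contradicts the existence of $g$. So $L_{BB'}$ is transitive on $B$, and each vertex of $B$ has $n/2$ out-neighbors in $B'$.

An involution moving a part would reverse an edge, so all involutions lie in $K$. Since $|T|$ is even, $K\neq1$.
\end{proof}

\begin{lem}\label{lem:families}
The groups $\cS(q,\eta)$ and $\cA(k,X,\eta)$ are twisted.
\end{lem}

\begin{proof}
Both are vertex-transitive and $2$-transitive on parts, so it suffices to show that they are edge- but not arc-transitive. For $\cS(q,\eta)$, the arcs are the pairs $([x],[y])$ with $\det(x,y)\neq0$. They form two orbits, according as $\det(x,y)$ is a square or not. For $\cA(k,X,\eta)$, the arcs are the pairs $(x,y)$ with $y-x\in\RR^\times$. They form two orbits, according as $y-x$ lies in $X$ or not. Since $-1$ is a non-square in the first case and $-1\notin X$ in the second, reversing arcs interchanges the two orbits.
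\end{proof}

The next lemma is close to the work of Babai and Cameron~\cite{BC}, from which the use of a unique involution is taken.

\begin{lem}\label{lem:n2}
If $n=2$ and $L$ is twisted, then either $m=2$ and $L=C_4$, or $m=q+1$ and $L=\cS(q,\eta)$ for some $q$ and $\eta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:twisted}, $L_{BB'}$ induces on $B\cup B'$ a group of order $2$ which is nontrivial on both parts. So an element of $K$ that fixes a vertex is trivial. Thus $|K|=2$, and $L$ has a unique involution. For $x\in B$ it follows that $|L_x|$ is odd and $L_B=K\times L_x$. Hence $|T_B|$ is odd and $m$ is even.

The Sylow $2$-subgroups of $L$ are cyclic or generalized quaternion, so those of $T$ are cyclic or dihedral. If $T$ is affine, this forces $m\leq4$, and then either $L=C_4$ or $T={\rm A}_4=\PSL(2,3)$. Otherwise Lemma~\ref{lem:lists}(2)(b) holds. As $|T_B|$ is odd, for $m>2$ we always have $T=\PSL(2,q)\rtimes\la\eta\ra$, where $q\equiv3\pmod4$ and $\eta$ is a field automorphism.

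The preimage of $\PSL(2,q)$ in $L$ is a non-split central extension by $C_2$, so it is $\SL(2,q)$. Restriction from $H^2(T,C_2)$ to $H^2(\PSL(2,q),C_2)$ is injective, because the index is odd. Hence $L$ and $\cS(q,\eta)$ are isomorphic extensions of $T$. Finally, $L_x$ is the only subgroup of index $2$ in $L_B$, so the two actions agree.
\end{proof}

\begin{lem}\label{lem:n4}
Let $n=4$ and $L_B^B=C_4$. Then $L$ is twisted if and only if either $m=2$ and $L\cong{\rm M}_{16}$, or $L$ induces some $\cS(q,\eta)$ on the half-parts.
\end{lem}

\begin{proof}
Let $\widehat L\leq\Aut(\K_{m[2]})$ be the group induced on the half-parts, and let $K_0$ be the kernel of $L\to\widehat L$. Let $N\leq\mathbb Z_4\times\mathbb Z_4$ be the group induced by $L_{BB'}$ on $B\cup B'$. It is semiregular on $B\times B'$. The only subgroup of order $8$ that projects onto both factors is $N_0=\{(i,j)\mid i\equiv j\pmod 2\}$.

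Suppose that $L$ is twisted. Then $N=N_0$ by Lemma~\ref{lem:twisted}, so $\widehat L$ is twisted and Lemma~\ref{lem:n2} applies. If $m=2$, then $|L|=16$ and $\widehat L=C_4$. In this case an element $a$ interchanging the two parts has order $8$, and $b=(2,0)$ satisfies $b^a=(0,2)=ba^4$. So $L\cong{\rm M}_{16}$.

For the converse, note first that if $m=2$ and $L\cong {\rm M}_{16}$, then a vertex stabilizer is generated by a non-central involution. The only subgroup of order $4$ containing it is $\la a^4,b\ra$, and so $\widehat L=C_4$. Thus in both cases $\widehat L$ is twisted. Hence $N\leq N_0$ and $N$ contains an element of order $4$, and it is enough to show that $|N|=8$. This is clear for $m=2$.

Let $m>2$ and suppose that $|N|=4$. Then $(2,2)$ is the only involution of $N$. As this holds for every pair of parts, $|K_0|\leq2$ and $K\cong C_4$. All involutions of $L$ lie in $K$, by Lemma~\ref{lem:twisted} applied to $\widehat L$. So $L$ has a unique involution, and $\widehat L=L/K_0$ has cyclic or dihedral Sylow $2$-subgroups. This is impossible, since $\widehat L$ contains $\SL(2,q)$.
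\end{proof}

In the next four lemmas we make the following assumption.
\begin{itemize}
\item[(H)] $\G$ is connected and locally $m\K_n$ with $m\geq2$ and $n\geq4$, and $G\leq\Aut(\G)$ is arc-transitive, with $L$ twisted and $R$ $3$-transitive.
\end{itemize}

\begin{lem}\label{lem:affine}
Assume {\rm(H)}. Then $n=2^k$ and $\PSL(2,n)\leq R\leq\PGaL(2,n)$, so that $\AGL(1,n)\leq L_B^B\leq\AGaL(1,n)$. Let $\rho:L_B\to\GaL(1,n)$ give the linear part of the action on $B$. Then $\rho(L_{BB'})\cap\GL(1,n)=1$. Moreover, $K$ is an elementary abelian $2$-group and $K^B$ is the group of translations.
\end{lem}

\begin{proof}
Suppose that $K^B$ is $2$-transitive. Then any two vertices of $B$ have the same number $\lambda$ of common out-neighbors in $B'$, and counting gives $\lambda(n-1)=\frac n2(\frac n2-1)$. This is impossible, because $n-1\geq3$ is coprime to both factors on the right. So $K^B$ is a nontrivial normal subgroup of $R_u^B$ which is not $2$-transitive. The first statement now follows from Lemma~\ref{lem:lists}(1).

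Suppose that $g\in L_{BB'}$ and $1\neq\rho(g)\in\GL(1,n)$. Replacing $g$ by some $g^{2^j}$, we may assume that $g$ has odd order. Then $g$ acts on $B'$ as an affine map of odd order in characteristic $2$, and so fixes a vertex $y\in B'$. On $B$ it has one fixed point, and its other cycles have a common odd length greater than $1$. But the in-neighbors and the out-neighbors of $y$ in $B$ form two $g$-invariant sets of size $2^{k-1}$, one of which avoids the fixed point. This is a contradiction.

In particular, the normal subgroups $\rho(K)$ and $\GL(1,n)$ of $\rho(L_B)$ meet trivially, and so commute. As $\GL(1,n)$ is self-centralizing in $\GaL(1,n)$, we get $\rho(K)=1$. So $K$ induces the translation group on every part.
\end{proof}

Let $K^*$ be the dual of the $\GF(2)$-space $K$, and let $E_B\leq K^*$ be the annihilator of $K_{(B)}$. Then $\dim E_B=k$. The number $e=\dim(E_B\cap E_{B'})$ does not depend on the pair of parts. We have
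\begin{equation}\label{eq:index}
|K_{(B)}:K_{(B)}\cap K_{(B')}|=2^{k-e},
\end{equation}
and $K$ has $2^e$ orbits on $B\times B'$, all of the same length. Since $L_B$ is transitive on $E_B-\{0\}$, the group $L$ is transitive on $\mathcal E=\bigcup_B(E_B-\{0\})$. So each element of $\mathcal E$ lies in $E_B$ for the same number $\kappa$ of parts $B$. Double counting gives
\begin{equation}\label{eq:count}
\kappa|\mathcal E|=m(n-1),\qquad (n-1)(\kappa-1)=(m-1)(2^e-1).
\end{equation}

\begin{lem}\label{lem:mn}
Assume {\rm(H)}. Then $1\leq e<k$, $m=n$ and $\ker\rho=K$. Moreover, either $T$ is affine, or $n=8$ and $T=\PSL(2,7)$.
\end{lem}

\begin{proof}
Since $L$ is twisted, $e\geq1$. If $e=k$, then $K_{(B)}$ does not depend on $B$ and so is trivial. Then a vertex stabilizer $L_x$ meets $K$ trivially, and has odd order by Lemma~\ref{lem:twisted}. But it is transitive on the $(m-1)n/2$ out-neighbors of $x$, and $n/2$ is even. Thus $e<k$.

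We now bound $m$, by the argument of Fisher's inequality. The characteristic vectors of the $m$ subsets $E_B-\{0\}$ of $\mathcal E$ have the nonsingular Gram matrix $(n-2^e)I+(2^e-1)J$. Hence $|\mathcal E|\geq m$, and \eqref{eq:count} gives $\kappa\leq n-1$ and
\begin{equation}\label{eq:bound}
m-1<(n-1)^2.
\end{equation}
By Lemma~\ref{lem:affine}, the index $|\rho(L_B):\rho(L_{BB'})|$ is a multiple of $n-1$. It divides $|L_B:L_{BB'}|=m-1$, so $n-1$ divides $m-1$.

Next we show that $m$ is even. The group $L$ has rank $4$, so its complex permutation module is a sum of four inequivalent irreducible modules. Two of them make up the space of functions that are constant on parts. Let $S$ be the skew-symmetric $(0,\pm1)$-matrix of the orientation. It commutes with $L$, and it annihilates this space by Lemma~\ref{lem:twisted}. Being real, skew-symmetric and nonzero, $S$ has two nonzero conjugate eigenvalues of equal multiplicity. Their eigenspaces must be the other two constituents. So $m(n-1)$ is even, and hence so is $m$.

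Apply Lemma~\ref{lem:lists}(2). If $m=2^a$, then $k$ divides $a$, and \eqref{eq:bound} gives $m=n$. The map $\rho$ factors through $T_B$ and has solvable image, and $\rho(L_{BB'})\neq\rho(L_B)$. So no perfect subgroup of $T_B$ is transitive on the other parts, and (d) does not occur. In cases (b) and (c), $m-1$ is a power of an odd prime $p$, and so $2^k=p^j+1$ for some $j$. Here $j$ is odd, since $4$ divides $2^k$. Then $(p^j+1)/(p+1)$ is odd, so $j=1$. Now \eqref{eq:bound} gives $m-1=p=n-1$, and $T$ has socle $\PSL(2,p)$ with $p=2^k-1\geq7$.

So $m=n$ in all cases, and therefore $|\rho(L_B):\rho(L_{BB'})|=|L_B:L_{BB'}|$. This means that $\ker\rho\leq L_{BB'}$ for every $B'$, that is, $\ker\rho=K$. Consequently $|T_{BB'}|\leq k$. If $T$ has socle $\PSL(2,p)$, then $2^{k-1}-1=(p-1)/2\leq|T_{BB'}|\leq k$, so $k=3$ and $T=\PSL(2,7)$.
\end{proof}

Up to now we have used only the permutation groups $L$ and $R$. The next lemma uses the graph. Its proof is a critical pair argument in the style of Goldschmidt~\cite{Goldschmidt}, in a situation related to Baumann's pushing-up theorem~\cite{Baumann}.

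\begin{lem}\label{lem:amalgam}
Assume {\rm(H)}. Then $G_u$ is faithful on $\G(u)$. Moreover, $L_B$ has a cyclic subgroup $D$ of order $n-1$ with $\rho(D)=\GL(1,n)$ and $C_K(D)=K_{(B)}$.
\end{lem}

\begin{proof}
For a vertex $u$, let $Q_u$ be the kernel of $G_u$ on the lines through $u$. For a line $\ell$, let $Q_\ell=G_{(\ell)}$, and let $M_\ell$ be the preimage of $\PSL(2,n)$ in $G_\ell$. Take $u\in\ell$ and $B=\ell-\{u\}$. As $\ker\rho=K$, the groups $Q_u$ and $Q_\ell$ are the preimages in $G_u$ of $K$ and $K_{(B)}$. So $Q_\ell\leq Q_u\leq M_\ell$, and $Q_u/Q_\ell\cong C_2^k$ is irreducible under $G_u\cap G_\ell$. By \eqref{eq:index} and Lemma~\ref{lem:mn},
\begin{equation}\label{eq:lines}
1<|Q_\ell:Q_\ell\cap Q_{\ell'}|<n\quad\text{whenever the lines $\ell\neq\ell'$ meet.}
\end{equation}
Since $\G$ is connected, $G=\la G_u,G_\ell\ra$. Hence:
\begin{itemize}
\item[$(*)$] a subgroup which is normal in both $G_u$ and $G_\ell$ is trivial.
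\end{itemize}
The elements of odd order in $Q_u$ lie in $Q_\ell$, so they generate such a subgroup. Thus $Q_u$ is a $2$-group. Put $Z_u=\Omega_1(Z(Q_u))$ and $Z_\ell=\Omega_1(Z(Q_\ell))$. By \eqref{eq:lines}, $Z_\ell\neq1$.

We claim that $M_\ell$ centralizes $Z_\ell$. Suppose not. Then, for every line $\ell$, the simple group $M_\ell/Q_\ell\cong\PSL(2,n)$ is faithful on $Z_\ell$. There is a prime power $r$ dividing $n+1$ modulo which $2$ has order $2k$; this is Zsigmondy's theorem if $k\neq3$, and we take $r=9$ if $k=3$. An element $g\in\PSL(2,n)$ of order $r$ therefore satisfies $\dim[Z_\ell,g]\geq2k$. Since $g$ is a product of two involutions and all involutions of $\PSL(2,n)$ are conjugate, we obtain
\begin{equation}\label{eq:inv}
|Z_\ell:C_{Z_\ell}(t)|\geq n\quad\text{for every involution $t\in M_\ell/Q_\ell$.}
\end{equation}
Call two lines adjacent if they meet. As $Z_\ell\neq 1$, there are lines $\ell,\ell'$ with $Z_\ell\not\leq Q_{\ell'}$. Choose them at minimum distance $b\geq1$, joined by a path $\ell=\ell_0,\ell_1,\dots,\ell_b=\ell'$. By minimality, $Z_\ell\leq Q_{\ell_{b-1}}\leq M_{\ell'}$ and $Z_{\ell'}\leq Q_{\ell_1}$. An element $t\in Z_\ell-Q_{\ell'}$ maps to an involution of $M_{\ell'}/Q_{\ell'}$, and it centralizes $Z_{\ell'}\cap Q_\ell$. By \eqref{eq:lines},
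\[
|Z_{\ell'}:Z_{\ell'}\cap Q_\ell|\leq|Q_{\ell_1}:Q_{\ell_1}\cap Q_\ell|<n .
\]
This contradicts \eqref{eq:inv}, and the claim follows.

The claim gives $Z_u\cap Q_\ell=Z_\ell$, while $Z_u\neq Z_\ell$ by $(*)$. So $Z_u\not\leq Q_\ell$, and $Q_u=Z_uQ_\ell$ by irreducibility. Then $Q_u$ and $Q_\ell$ have the same set of squares, which is trivial by $(*)$. Thus $Q_\ell=Z_\ell$ is central in $M_\ell$.

The kernel of $G_u$ on $\G(u)$ lies in $Q_\ell$. It is therefore normalized by $M_\ell(G_u\cap G_\ell)=G_\ell$, and is trivial by $(*)$. Finally, let $D$ be a complement to $Q_u$ in $M_\ell\cap G_u$. Then $\rho$ maps $D$ isomorphically onto $\GL(1,n)$. Also $D$ centralizes $K_{(B)}$ and fixes no nontrivial element of $K/K_{(B)}$.
\end{proof}

\begin{lem}\label{lem:galois}
Assume {\rm(H)}. Then $L=\cA(k,X,\eta)$ for some $X$ and $\eta$.
\end{lem}

\begin{proof}
Let $D$ be as in Lemma~\ref{lem:amalgam}. Then $K=U\times W$, where $U=[K,D]$ has order $n$ and $W=C_K(D)=K_{(B)}\neq1$. The group $D$ is regular on $U-\{1\}$. By Lemma~\ref{lem:affine} it is also regular on the parts other than $B$.

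\medskip\noindent{\bf Claim 1.} $T$ is affine.\medskip

Otherwise $k=3$ and $T=\PSL(2,7)$. The group $T_{BB'}\cong C_3$ has two orbits of equal length on the $2^e$ orbits of $K$ on $B\times B'$, so $e=1$. The subgroups $K_{(B)}$ and $K_{(B')}$ are the centralizers in $K$ of two Sylow $7$-subgroups of $T$, and these generate $T$. So $K_{(B)}\cap K_{(B')}$ is normal in $L$, and hence trivial. By \eqref{eq:index}, $|K|=2^5$.

The irreducible $\GF(2)T$-modules have dimensions $1,3,3,8$, and $\dim[K,D]=3$. So the composition factors of $K^*$ have dimensions $3,1,1$, and an element $g\in T$ of order $3$ fixes $7$ nonzero vectors of $K^*$. On the other hand, $\kappa=2$ by \eqref{eq:count}, so $T$ permutes the $28$ vectors of $\mathcal E$ as it permutes the unordered pairs of parts. As $g$ fixes just one such pair, it fixes at most $1+3$ of the $31$ nonzero vectors. This is a contradiction.

\medskip\noindent{\bf Claim 2.} $L$ has a regular normal subgroup $P_0\cong C_4^k$ whose subgroup of squares is $U$, and $D$ is regular on the nontrivial elements of $P_0/U$.\medskip

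Let $P$ be the preimage in $L$ of the socle of $T$. It is a $2$-group, and $D$ is regular on the nontrivial elements of $P/K$. As $P$ is transitive on parts, $C_W(P)$ fixes every vertex and is trivial. Since $C_K(P)$ is nontrivial and $D$-invariant, we get $C_K(P)=U$. In particular $U\unlhd L$. The centralizer of $K/U$ in $L$ is a normal subgroup containing $K$ and $D$, so it contains $K[P,D]=P$.

It follows that $gK\mapsto g^2U$ is a well-defined map from $P/K$ to $K/U$. It commutes with $D$, which is trivial on $K/U$. So there is a single $w\in W$ with $g^2\in wU$ for all $g\in P-K$. Then $w$ commutes with all these $g$, and $w\in C_W(P)=1$. Thus $P/U$ is elementary abelian, and $P/U=P_0/U\times K/U$, where $P_0/U=[P/U,D]$. Since $\rho$ induces an isomorphism $L/P\cong\rho(L_B)$, we have $PD\unlhd L$, and hence $P_0\unlhd L$. The group $P_0$ is transitive and has order $n^2$, so it is regular.

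For $1\neq w\in W$, the map $gU\mapsto[g,w]$ is a nonzero $D$-homomorphism from $P_0/U$ to $U$. So we may identify both groups with $\GF(n)$, with $D$ acting on both by the same multiplications. The squaring map $P_0/U\to U$ commutes with $D$, so it has the form $x\mapsto cx$. It is therefore additive, and $P_0$ is abelian. All involutions lie in $K$, so $c\neq0$. This proves Claim~2.\medskip

Let $H$ be the stabilizer in $L$ of the vertex of $B$ fixed by $D$. Then $L=P_0\rtimes H$ with $H\leq\Aut(P_0)$, and $\rho$ embeds $H/W$ in $\GaL(1,n)$. Hence $D\times W\unlhd H$, $D\unlhd H$ and $C_H(D)=D\times W$.

Let $\RR$ be the commutative subring of ${\rm End}(P_0)$ generated by $D$. By Claim~2, $P_0$ is a faithful cyclic $\RR$-module, so we may identify it with $\RR$. Every nonzero element of $\RR/2\RR$ is the image of an element of $D$, so $\RR/2\RR$ is a field and $\RR$ is the Galois ring of order $4^k$. The parts are the cosets of $U=2\RR$. Since $H$ normalizes $D$, it consists of maps $x\mapsto ax^\tau$ with $a\in\RR^\times$ and $\tau\in\Aut(\RR)$. Put $X=H\cap\RR^\times=D\times W$. The cyclic group $H/X$ embeds in $\Aut(\RR)$. The out-neighbors and the in-neighbors of $0$ are the two orbits of $H$ on $\RR^\times$, and multiplication by $-1$ interchanges them. In particular $-1\notin X$.

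\medskip\noindent{\bf Claim 3.} $|\RR^\times:X|=2$ and $|H/X|$ is odd.\medskip

View $A=\RR^\times/X$ as a quotient of the additive group of $\GF(n)$, and let $d$ be its dimension. The image of $1\in\GF(n)$ in $A$ is nonzero, because $-1\notin X$. The group $H/X$ acts on $A$ by affine maps, with two orbits of length $2^{d-1}$. Let $h$ generate its Sylow $2$-subgroup, of order $2^i$, and let $\sigma$ be the corresponding automorphism of $\GF(n)$. Then $2^{d-1}\leq2^i$.

The operator $(1+\sigma)^{2^i-1}$ is the trace from $\GF(n)$ onto the fixed field of $\sigma$. Its image contains $1$, so it is nonzero on $A$. As $1+\sigma$ is nilpotent, this gives $2^i\leq d$. Therefore $(d,i)=(1,0)$ or $(2,1)$. In the second case $h$ acts on the four points of $A$ as a double transposition, that is, as a translation. Then $1+\sigma$ vanishes on $A$, a contradiction. This proves Claim~3.\medskip

The orbits of $H$ on $\RR^\times$ are thus $X$ and $-X$. An element $x\mapsto ax^\tau$ of $H$ sends $1$ to $a$, so $a\in X$. Hence $H=X\rtimes\la\eta\ra$ for an automorphism $\eta$ of odd order, as required.
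\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\G$ is $3$-CSH but not $3$-CH. By Lemmas~\ref{lem:zhou} and \ref{lem:criterion}, $G$ is arc-transitive, $R$ is $3$-homogeneous and $L$ is edge-transitive on $\K_{m[n]}$. In particular $T$ is $2$-homogeneous. If $L$ is not twisted, then Lemma~\ref{lem:criterion} shows that $T$ is not $2$-transitive or $R$ is not $3$-transitive, and Lemma~\ref{lem:kantor} gives (1).

Now let $L$ be twisted, so that $n$ is even. If $n=2$, then Lemma~\ref{lem:n2} gives (2) or $L=C_4$. In the latter case $L$ is regular, so $G_u\cong L$ by connectivity, and (4) holds with $k=1$. If $n\geq4$ and $R$ is not $3$-transitive, then $R=\AGL(1,5)$ by Lemma~\ref{lem:kantor}, and Lemma~\ref{lem:n4} gives (3). In the remaining case (H) holds, and Lemmas~\ref{lem:mn}--\ref{lem:galois} give (4).

Conversely, in case (1) the conclusion follows from Lemmas~\ref{lem:kantor} and \ref{lem:criterion}. In cases (2)--(4), $L$ is twisted by Lemmas~\ref{lem:families} and \ref{lem:n4}. In (2) and (4), $L_B^B$ is $2$-transitive, so $R$ is $3$-transitive; in (3), $R=\AGL(1,5)$ is $3$-homogeneous. By Lemma~\ref{lem:criterion}, $\G$ is $3$-CSH but not $3$-CH.
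\end{proof}

\section{Proof of Theorem~\ref{th:cover}}

We use two abelian covers in succession. The idea of singling out $G$ as the stabilizer of a submodule is taken from \cite{PS}. The additional ingredient is Lemma~\ref{lem:project}, which recognizes the fibers of a cover from the covering graph alone. It is modeled on the harmonic realization of the infinite maximal abelian cover \cite{Sunada}; see also \cite{CCS} for recent work on that cover and its automorphisms.

Let $\Sigma$ be a connected graph, and write $\bar a$ for the reverse of an arc $a$. A {\em flow} is a function $z$ on arcs such that $z(\bar a)=-z(a)$ and the values on the arcs leaving any vertex sum to zero. The values of a flow on the arcs leaving any set of vertices then also sum to zero. The integral flows form the homology group $H(\Sigma)=H_1(\Sigma,\mathbb Z)$. The real flows form the space $H_{\mathbb R}(\Sigma)$, with inner product $\frac12\sum_az(a)z'(a)$.

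A subgroup $\Lambda$ of finite index in $H(\Sigma)$ defines a finite connected regular cover $\Sigma_\Lambda$ with covering group $H(\Sigma)/\Lambda$. A closed walk lifts to a closed walk exactly when its class lies in $\Lambda$, and an automorphism lifts exactly when it preserves $\Lambda$.

A $3$-edge-connected graph stays connected when two edges are deleted. So it has the following property.
\begin{itemize}
\item[$(\dagger)$] For any arcs $a\neq b$ there is an integral flow $z$, carried by a cycle, with $z(a)=1$ and $z(b)\in\{0,-1\}$.
\end{itemize}

\begin{lem}\label{lem:project}
For each $3$-edge-connected graph $\Sigma$ there is an integer $c(\Sigma)$ with the following property. If $j>c(\Sigma)$ and $\Lambda$ has finite index in $jH(\Sigma)$, then every automorphism of $\Sigma_\Lambda$ is a lift of an automorphism of $\Sigma$.
\end{lem}

\begin{proof}
Let the closed walks $w_1,\dots,w_\beta$ generate the fundamental group $F$ of $\Sigma$, and let $c=c(\Sigma)$ be four times their maximum length. Let $\pi:\Sigma_\Lambda\to\Sigma$ be the projection, and let $\pi_*:H_{\mathbb R}(\Sigma_\Lambda)\to H_{\mathbb R}(\Sigma)$ be the induced map. Let $\mathcal C\leq H_{\mathbb R}(\Sigma_\Lambda)$ be spanned by the classes of the closed walks of length at most $c$. Clearly $\mathcal C$ is invariant under $\Aut(\Sigma_\Lambda)$.

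We claim that $\mathcal C=\ker\pi_*$. A closed walk of length at most $c$ projects to a flow whose values are divisible by $j$ and at most $c$ in absolute value. This flow is zero, so $\mathcal C\leq\ker\pi_*$. Conversely, the fundamental group of $\Sigma_\Lambda$ is a subgroup of $F$ containing $F'$, and $\ker\pi_*$ is spanned by the classes of the lifts of the elements of $F'$. The group $F'$ is generated by the elements $w[w_s,w_t]w^{-1}$ with $w\in F$. The lift of such an element follows a lift of $w$, goes round a closed lift of $[w_s,w_t]$, and returns along the same lift of $w$. So its class lies in $\mathcal C$, and the claim follows.

The adjoint of $\pi_*$ is the map $z\mapsto z\circ\pi$. Hence the orthogonal complement of $\mathcal C$ in $H_{\mathbb R}(\Sigma_\Lambda)$ is
\[
\mathcal C^\perp=\{z\circ\pi\mid z\in H_{\mathbb R}(\Sigma)\}.
\]
By $(\dagger)$, two arcs of $\Sigma_\Lambda$ lie in the same fiber if and only if each member of $\mathcal C^\perp$ takes the same value on both. Since $\mathcal C^\perp$ is invariant, $\Aut(\Sigma_\Lambda)$ permutes the fibers of arcs. Two vertices lie in the same fiber exactly when they are the tails of two arcs in one fiber. So the fibers of vertices are permuted too, and the lemma follows.
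\end{proof}

\begin{lem}\label{lem:3ec}
If $\Sigma$ is $3$-edge-connected and $p$ is an odd prime, then $\Sigma_{pH(\Sigma)}$ is $3$-edge-connected.
\end{lem}

\begin{proof}
Suppose that some set of vertices of the cover has only one or two outgoing arcs. Applying $(\dagger)$ to flows pulled back from $\Sigma$, we see that there are two such arcs $a$ and $b$, and that $a$ and $\bar b$ lie over the same arc $\alpha$. Let $\gamma$ be a cycle of $\Sigma$ starting with $\alpha$. Let $\delta$ be a cycle which starts at the tail of $\alpha$ and avoids the edge of $\alpha$, and let $g$ be the covering transformation given by $\delta$. Then $g$ has order $p$.

The lift of $\gamma\delta\gamma^{-1}\delta^{-1}$ starting with $a$ is closed. Over the edge of $\alpha$ it uses only $a$ and the reverse of $a^g$. As it must re-enter the given set of vertices, $\bar b=a^g$. The same argument with $\delta^{-1}$ gives $\bar b=a^{g^{-1}}$. So $g^2=1$, a contradiction.
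\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Let $A=\Aut(\Sigma)$ and choose an odd prime $p>\max\{c(\Sigma),|A|\}$. Put $N=H(\Sigma)/pH(\Sigma)$, $\Sigma_1=\Sigma_{pH(\Sigma)}$ and $A_1=\Aut(\Sigma_1)$. By Lemma~\ref{lem:project}, $N\unlhd A_1$ and $A_1/N=A$. Conjugation induces the natural action of $A$ on $N$, which is faithful by $(\dagger)$. Let $G_1$ be the preimage of $G$ in $A_1$.

Choose a prime $r\equiv1\pmod p$. Then $A$ is faithful on the $\GF(p)$-space $\widehat N={\rm Hom}(N,\GF(r)^\times)$. Each nontrivial element of $A$ fixes at most $|\widehat N|/p$ characters. As $|A|<p$, some $\chi\in\widehat N$ has trivial stabilizer in $A$.

The space $M=H(\Sigma_1)/rH(\Sigma_1)$ is the direct sum of its $N$-eigenspaces $M_\psi$, $\psi\in\widehat N$. It is the kernel of the boundary map between the chain spaces of $\Sigma_1$ over $\GF(r)$, which are free $\GF(r)N$-modules of ranks $|E(\Sigma)|$ and $|V(\Sigma)|$. So
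\[
\dim M_\psi\geq|E(\Sigma)|-|V(\Sigma)|>0\quad\text{for all }\psi\in\widehat N.
\]
An element of $A_1$ lying over $g\in A$ maps $M_\psi$ onto $M_{\psi^g}$. Therefore the stabilizer in $A_1$ of $\bigoplus_{g\in G}M_{\chi^g}$ is exactly $G_1$. Let $\Lambda$ be the preimage of this subspace in $H(\Sigma_1)$.

By Lemma~\ref{lem:3ec}, Lemma~\ref{lem:project} applies to $\Sigma_1$. For any $j>c(\Sigma_1)$, let $\widetilde\Sigma=(\Sigma_1)_{j\Lambda}$. Its automorphisms are exactly the lifts of those elements of $A_1$ that preserve $j\Lambda$, that is, of the elements of $G_1$. Since $N\leq G_1$, the composite cover $\widetilde\Sigma\to\Sigma$ is regular, and $\Aut(\widetilde\Sigma)$ is the lift of $G$. Different values of $j$ give covers of different orders.
\end{proof}

\section{Proof of Theorem~\ref{th:connected}}

We use the following consequence of \cite[Theorem~1.4]{LYZ}.

\begin{lem}\label{lem:LYZ}
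Let $\Delta$ be a connected non-complete graph, and let $L\leq\Aut(\Delta)$ be transitive on its vertices, on its edges and on its non-edges. Then $\Delta$ is complete multipartite, or $L$ is primitive and one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $L$ has rank $3$;
\item[{\rm(b)}] $L=\PSU(3,3)$, with point stabilizer $\PSL(3,2)$ and subdegrees $1,7,7,21$, and $\Delta$ has valency $14$ or $21$;
\item[{\rm(c)}] $\Delta$ is the Paley graph of order $q=p^r$, where $p\equiv5\pmod8$ is prime and $r$ is odd, and $L\leq\AGaL(1,q)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:connected}]
We may assume that $\G$ is not complete. By Lemma~\ref{lem:zhou}, $G=\Aut(\G)$ is arc-transitive. If no triangle is rotated, then $G$ has $3$ or $6$ orbits on ordered triangles, all of the same length. Then the number of triangles on an edge is divisible by $3$. This justifies the last sentence of the theorem.

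Now assume that a triangle is rotated. Let $\Delta=[\G(u)]$ and $L=G_u^{\G(u)}$. The group $G$ is transitive on triangles with a distinguished vertex, so Lemma~\ref{lem:LYZ} applies. If $\Delta$ is complete multipartite, then so is $\G$ by \cite[Proposition~1.1.5]{BCN}, and $\G$ is $3$-CH. If $L$ has rank $3$, then $\G$ is $3$-CH as well. Two cases remain.

\medskip\noindent{\bf Case 1.} $L=\PSU(3,3)$.\medskip

Suppose that $\Delta$ has valency $14$. By Pasechnik~\cite{Pasechnik}, the only connected locally $\Delta$ graph is the Hall--Janko graph. For this graph $L=\PSU(3,3).2$, a contradiction.

Suppose that $\Delta$ has valency $21$. Then $L$ is arc-transitive on $\Delta$, so $G$ is transitive on ordered triangles $(u,v,w)$. The kernel of $G_u$ on $\G(u)$ induces on $\G(v)$ a normal subgroup of $\PSL(3,2)$ which fixes the orbit $\G(u)\cap\G(v)$ pointwise. So it is trivial on $\G(v)$, and by connectivity it is trivial. Thus $G_u\cong\PSU(3,3)$, $G_{uv}\cong\PSL(3,2)$ and $|G_{uvw}|=8$. The group $G_w\cap G_{\{u,v\}}$ has order $16$. It is a Sylow $2$-subgroup of $G_{\{u,v\}}$, which is $\PSL(3,2)\times C_2$ or $\PGL(2,7)$. So it is $D_8\times C_2$ or $D_{16}$, and has at least $9$ involutions. But a Sylow $2$-subgroup of $G_w$ is $C_4\wr C_2$, which has only $7$. Hence Case~1 does not occur.

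\medskip\noindent{\bf Case 2.} Lemma~\ref{lem:LYZ}(c) holds.\medskip

Here $L=V\rtimes L_0$, where $V$ is the translation group. As $\GF(p)^\times$ contains $-1$ and a non-square of $\GF(q)$, the group $L_0\GF(p)^\times$ is transitive on $V-\{0\}$. So it is also transitive on the nonzero $\GF(p)$-linear functionals on $V$.

Let $\G_2(u)$ be the set of vertices at distance $2$ from $u$. For $y\in\G_2(u)$, the set $M=\G(u)\cap\G(y)$ induces a regular subgraph of $\Delta$ of valency $(q-1)/4$, and $c=|M|$ does not depend on $u$ and $y$. The graph $\Delta$ has valency $(q-1)/2$ and second eigenvalue $(\sqrt q-1)/2$. Evaluating its quadratic form on the characteristic vector of $M$ gives
\[
\frac{q-1}{4}\leq\frac cq\cdot\frac{q-1}{2}+\Bigl(1-\frac cq\Bigr)\frac{\sqrt q-1}{2}.
\]
Hence $c\geq(q-\sqrt q)/2$, and $|\G_2(u)|=q(q-1)/(2c)\leq q+\sqrt q$.

Write $|V:V_M|=p^j$, so that $j\geq1$, and let the $L$-orbit of $M$ consist of $N$ orbits of $V$. Count the pairs formed by one of these $V$-orbits and a nonzero functional vanishing on the stabilizer in $V$ of its members. This gives $N(p^j-1)=\nu(q-1)$ for an integer $\nu\geq1$. Thus
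\[
\nu(q-1)+N=Np^j\leq|\G_2(u)|\leq q+\sqrt q .
\]
So $\nu=1$, $j$ divides $r$, and $N\leq\sqrt q+1$. If $j<r$, then $j\leq r/3$ and $N>q^{2/3}+1$, which is too large. Therefore every such $M$ has an $L$-orbit of length $q$. It follows that $q$ divides $|\G_2(u)|$, so $|\G_2(u)|=q$ and $c=(q-1)/2$.

Since $\G$ has odd valency, its order is even, so there is a vertex $z$ at distance $3$ from $u$. If $v\in\G(u)$ is at distance $2$ from $z$, then $z$ is adjacent to all $(q-1)/2$ vertices of $\G(v)\cap\G_2(u)$. The bipartite graph between $\G(u)$ and $\G_2(u)$ is connected, because $L$ is primitive and $c\geq2$. Hence $\G(z)=\G_2(u)$. Each $y\in\G_2(u)$ has $c$ neighbors in $\G(u)$ and $c$ in $\G(z)$, so its only other neighbor is $z$. Thus $\G$ is distance-regular with intersection array $\{q,c,1;1,c,q\}$, that is, a Taylor graph. Every automorphism of a local graph of a Taylor graph extends to the whole graph (see \cite[Section~1.5]{BCN}). So $L=\Aut(\Delta)$ has rank $3$, and $\G$ is $3$-CH.
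\end{proof}

\section{Examples of $3$-CSH but not $3$-CH graphs}\label{sec:examples}

We first show that it is enough to realize the local groups by some group of automorphisms.

\begin{lem}\label{lem:full}
Let $\G$ be connected and locally $m\K_n$ with $m,n\geq2$, and let $G\leq\Aut(\G)$ be arc-transitive. Then there are infinitely many connected locally $m\K_n$ graphs whose full automorphism group is arc-transitive and has the same local groups as $G$.
\end{lem}

\begin{proof}
If $m\geq3$, let $\Sigma$ be the incidence graph of $\G$. If $m=2$, the incidence graph is the subdivision of a graph of valency $n+1$, and we let $\Sigma$ be that graph. In both cases $\Sigma$ is connected and edge-transitive, with minimum valency at least $3$. The connectivity of a connected edge-transitive graph equals its minimum valency \cite{Watkins}, so $\Sigma$ is $3$-edge-connected.

Apply Theorem~\ref{th:cover} to $\Sigma$ and $G$, and subdivide the resulting cover if $m=2$. We obtain a cover of the incidence graph. It has girth at least $8$, so it is the incidence graph of a connected locally $m\K_n$ graph $\widetilde\G$, and $\Aut(\widetilde\G)$ is the lift of $G$. Stabilizers of vertices and lines in the lift project isomorphically onto those in $G$, and the projection is bijective on each neighborhood and on each line. So the lift is arc-transitive and the local groups are unchanged.
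\end{proof}

\begin{lem}\label{lem:complete}
Let $L\leq\Aut(\K_{m[n]})$ be vertex-transitive, where $m,n\geq 2$, and let $B$ be a part. Let $J$ be a finite group containing $L_B$ with index $n+1$, such that the action of $L_B$ on its $n$ nontrivial cosets in $J$ is equivalent to its action on $B$. Then some connected locally $m\K_n$ graph has an arc-transitive group which induces $L$ on a neighborhood and induces the coset action of $J$ on a line.
\end{lem}

\begin{proof}
The amalgamated product $\mathcal G=L*_{L_B}J$ acts edge-transitively on a tree $\mathcal T$, in which two adjacent vertices $u$ and $\ell$ have stabilizers $L$ and $J$ and valencies $m$ and $n+1$. Moreover $\mathcal G$ is virtually free, and so residually finite (see \cite{Serre}). Only finitely many elements move $u$ or $\ell$ through a distance less than $8$. Choose a normal subgroup $N$ of finite index that contains none of them except $1$.

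Then $\mathcal T/N$ is a finite bipartite graph of girth at least $8$ with the same valencies, so it is the incidence graph of a locally $m\K_n$ graph $\G$. The stabilizers in $\mathcal G/N$ of the images of $u$ and $\ell$ are $L$ and $J$. The group $L$ is transitive on the lines through $u$, and the stabilizer $L_B$ of one of them acts on its other $n$ vertices as it does on $B$. So the action of $L$ on $\G(u)$ is the given one.
\end{proof}

\noindent{\bf Construction I.} Let $T$ be transitive of degree $m$ and let $R$ be $2$-transitive of degree $n+1$, as in Theorem~\ref{th:main}(1). The Hamming graph $H(m,n+1)$ is locally $m\K_n$. The group $R\wr T$ is arc-transitive on it, with local groups $L=R_u\wr T$, $T$ and $R$. Clearly $L_{BB'}$ is transitive on $B\times B'$.

\medskip\noindent{\bf Construction II.} Let $L$ be as in Theorem~\ref{th:main}(2) or (3). Groups as in (3) exist: take the full preimage of $C_4$ or of $\cS(q,\eta)$ under $C_4\wr{\rm S}_m\to C_2\wr{\rm S}_m$. Here $n+1$ is $3$ or $5$, and $L_B^B\cong C_n\cong\Aut(C_{n+1})$. So Lemma~\ref{lem:complete} applies with $J=C_{n+1}\rtimes L_B$, and gives $R=\AGL(1,n+1)$.

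\medskip\noindent{\bf Construction III.} Let $L=\cA(k,X,\eta)$, $n=2^k$ and $B=2\RR$. The group $W=X\cap(1+2\RR)$ acts trivially on $B$, and
\[
L_B\cong(\AGL(1,n)\times W)\rtimes\la\eta\ra ,
\]
with $\eta$ acting on $\AGL(1,n)$ as a field automorphism. Regard $\AGL(1,n)$ as the stabilizer of $\infty$ in $\PGL(2,n)$. Then Lemma~\ref{lem:complete} applies with $J=(\PGL(2,n)\times W)\rtimes\la\eta\ra$.

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
The components of a graph which is $3$-CSH but not $3$-CH have the same property, so Theorem~\ref{th:main} shows that one of (i)--(iv) is necessary. Constructions I--III realize all the local groups named in the last statement. By Lemma~\ref{lem:full}, each is realized by the full automorphism groups of infinitely many connected graphs, and these graphs are $3$-CSH but not $3$-CH by Theorem~\ref{th:main}.

It remains to note that every pair $(m,n)$ in (i)--(iv) is covered. For (i), use Construction~I with $T={\rm S}_m$ and $R=\AGL(1,5)$ or $\PSL(2,n)$. For (ii), use it with $R={\rm S}_{n+1}$ and $T$ the subgroup of index $2$ in $\AGL(1,m)$. For (iii) and (iv), use Constructions II and III.
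\end{proof}

\end{document}
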